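\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Galois descent for logarithmic equations,\\ without the theorem of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{{\mathbb G}_{m}}
\newcommand{\Ga}{{\mathbb G}_{a}}
\newcommand{\dl}{\partial\ell n}
\newcommand{\Kd}{K^{\mathit{diff}}}
\newcommand{\Ks}{K^{\sharp}}
\newcommand{\Ksa}{K^{\sharp\,alg}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertrand and Pillay which computes the
Galois group of a nondegenerate logarithmic differential equation attached to a
semiabelian variety of toric rank at most one over $\C(t)^{alg}$. The descent to
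the base field rests on a trace, and on the absence of rational curves in abelian
varieties. It needs neither the Manin-Chai theorem nor a nonlinear Galois
correspondence. The method also gives their theorem on semiconstant varieties,
and an example shows that the bound on the toric rank cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about one descent problem in differential Galois theory.

\vspace{2mm}

Let $K=\C(t)^{alg}$, let $G$ be the universal vectorial extension of a
semiabelian variety $B/K$, and let $y\in G(\Kd)$ satisfy
$$\dl_G(y)=a,\qquad a\in LG(K).$$
The Galois theory of this equation takes place over the field $\Ks$ generated by
the solutions of the homogeneous equation, while the natural hypothesis of
nondegeneracy on $y$ refers to $K$. Theorem 2.6 of Bertrand and Pillay
\cite{BP}, from which their Lindemann-Weierstrass theorem over $\Ks$ is derived,
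links the two. It says that when $B$ has toric rank at most one, a solution
which is nondegenerate over $K$ is generic over $\Ks$. Its proof extends the
descent method of Bertrand \cite{Fourier}, \cite{Descent}. It first determines
the solutions of the homogeneous equation, by means of Chai's form \cite{Chai}
of the theorem of the kernel. It then compares the Galois group of $y$ with
those of the successive layers of $\Ks/K$.

We show that a much coarser property of $\Ks$ is enough:
\begin{quote}
{\it any finite subset of $\Ks$ is algebraic over a differential field $F$ which
is purely transcendental over $K$.}
\end{quote}
Suppose that $y$ is not generic. Then its image $\eta$ in some quotient $Q$ of
$G$, either an abelian variety or $\Gm$, is algebraic over such a field $F$. The
trace of $\eta$ down to $F$ is a nonzero multiple of $\eta$, up to a
$K$-rational point. If $Q$ is an abelian variety, then $Q(F)=Q(K)$, so $\eta$ is
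$K$-rational and $y$ is degenerate. The quotient $\Gm$ occurs only when $B$
splits up to isogeny. In that case $F$ can be taken to be a Picard-Vessiot
extension whose group has no characters, and the conclusion is the same.

\vspace{2mm}

The statements, the classical facts we use, and a comparison with earlier work
are in \S 2. The proofs are in \S 3, which also treats the companion Theorem 2.7
of \cite{BP} and an example of toric rank two. We do not revisit Proposition 2.5
of \cite{BP} (abelian varieties without the nondegeneracy hypothesis), nor its
results on Manin maps.

\section{Statements of results}

\subsection{Preliminaries on logarithmic equations}

Throughout, $K=\C(t)^{alg}$ with $\partial=d/dt$, and $\Kd$ is a differential
closure of $K$. Varieties are identified with their sets of $\Kd$-points, and
all differential fields lie between $K$ and $\Kd$. ``Definable'' refers to the
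differential field $\Kd$, while ``defined over'', ``closure'' and ``dense'' refer
to algebraic geometry. We need only the first properties of differential
closures, for which see \cite{Marker}.

\begin{Fact}\label{dcf}
The field $\Kd$ has constants $\C$ and eliminates quantifiers. An element
definable over a differential field $k$ lies in $k$, and an element fixed by
$Aut_\partial(\Kd/K)$ lies in $K$. Types over $K$ are isolated: each tuple $z$
lies in a $K$-definable set $X$ which is contained in every $K$-definable set
that it meets.
\end{Fact}

A commutative {\it algebraic $\partial$-group} over $K$ is a connected
commutative algebraic group $G$ with a regular homomorphic section $s$ of its
twisted tangent bundle $T_\partial G$, both defined over $K$; see
\cite[\S 2]{LW}. An algebraic subgroup $H$ is a {\it $\partial$-subgroup} if
$s(H)\subseteq T_\partial H$, and $G/H$ then inherits a $\partial$-structure.
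The logarithmic derivative is the surjective homomorphism
$\dl_G=\partial-s:G\to LG$. It maps $G(k)$ into $LG(k)$ for each differential
field $k$. Its kernel $G^\partial=G^\partial(\Kd)$ contains the torsion of $G$.

For $a\in LG(K)$, the equation $\dl_G(x)=a$ takes the form $\partial x=f(x)$ in
each affine chart, with $f$ polynomial over $K$. Hence
$$\Ks=\Ks_G:=K(G^\partial)$$
is a differential field, and so is $\Ks(y)$ for each solution $y$. We view the
{\it Galois group} $Aut_\partial(\Ks(y)/\Ks)$ as a subgroup of $G^\partial$
through $\sigma\mapsto\sigma y-y$.

\begin{Remark}\label{closure}
(i) If a subset of $G$ is definable over a differential field $k$, its closure
is defined over $k$.

(ii) A definable subset of $G^\partial$ which is dense in $G$ contains
$O\cap G^\partial$ for some nonempty open $O\subseteq G$.

(iii) The closure of a subgroup of $G^\partial$ is a $\partial$-subgroup, and so
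is its identity component.
\end{Remark}

\begin{proof}
(i) In an affine chart, the polynomials of degree $\leq d$ vanishing on the set
form a $k$-definable vector space. Its reduced echelon basis is definable over
$k$, so has coefficients in $k$.

(ii) Eliminate quantifiers, and then derivatives by means of $\partial x=f(x)$.
The set becomes $C\cap G^\partial$ with $C$ constructible, and $C$ is dense.

(iii) If $N$ is either group, then $s(x)=\partial x\in T_\partial N$ on the dense
subset $N\cap G^\partial$ of $N$.
\end{proof}

From now on, $B$ is an extension over $K$ of an abelian variety $A$ by a torus
$T$, and $0\to W\to\tilde A\to A\to 0$ is the universal vectorial extension of
$A$. That of $B$ is $G=\tilde B=B\times_A\tilde A$. So we have
$$0\to T\times W\to G\to A\to 0,\qquad G/T=\tilde A,\qquad G/W=B.$$
Group laws are written additively, except on $\Gm$. The following standard
properties of this construction can be found in \cite{LW}, \S\S 2--3 and
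Appendix.

\begin{Fact}\label{univ}
(i) No proper algebraic subgroup of $G$ projects onto $B$. The torsion points
are dense in $G$.

(ii) $G$ has a unique $\partial$-structure, and homomorphisms between groups of
this type commute with $\dl$. If $B$ is defined over $\C$, then $\dl_G$ is
Kolchin's logarithmic derivative ($\partial x/x$ on $\Gm$), and
$G^\partial=G(\C)$.

(iii) On $W=LW$, the map $\dl_{\tilde A}$ agrees with the connection $\nabla$ on
$L\tilde A$ dual to the Gauss-Manin connection.
\end{Fact}

The last two facts concern linear equations. The first is basic Picard-Vessiot
theory \cite[\S 1.4]{vdPS}, together with the rationality of connected linear
groups over an algebraically closed field \cite[14.14]{Borel}.

\begin{Fact}\label{pv}
Let $L$ be a Picard-Vessiot extension of $K$, that is, the field generated by
the solutions of a homogeneous linear system over $K$. Then
$J=Aut_\partial(L/K)$ is a connected linear algebraic group over $\C$ with fixed
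field $K$. If $v\in L^*$ and $\partial v/v\in K$, then $\sigma\mapsto\sigma v/v$
is an algebraic character of $J$. The field $L$ is $K$-isomorphic to the
function field of $J_K$, hence is purely transcendental over $K$.
\end{Fact}

\begin{Fact}[Deligne]\label{deligne}
The Galois group over $K$ of $\nabla x=0$ is semisimple.
\end{Fact}

\noindent
Indeed $\nabla$ has regular singularities, so this group is the connected
algebraic monodromy group of \cite[Corollaire 4.2.9]{Deligne}. We will use this
only when $B$ is isogenous to $\Gm\times A$.

\subsection{Galois theoretic results}

Here is the main theorem. It and the next one carry the same numbers in
\cite{BP}.

\begin{Theorem}[Bertrand-Pillay]\label{main}
Assume $\dim T\leq 1$, and let $y\in G(\Kd)$ satisfy $\dl_G(y)=a\in LG(K)$. If
$y\notin H+G(K)$ for every proper algebraic $\partial$-subgroup $H/K$ of $G$,
then $\Ks(y)/\Ks$ has transcendence degree $\dim G$ and Galois group
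$G^\partial(\Kd)$.
\end{Theorem}

The simplest earlier proof known to us is that of \cite{BP}, with the shortcut
through \cite{BBP} indicated there. The following parts of it are no longer
needed.
\begin{itemize}
\item Chai's theorem and the resulting description of $\tilde A^\partial$
(\cite{BP}, Fact 3.1). With them go the maximal unipotent $\partial$-subgroup of
$\tilde A$, and the distinction between constant and traceless factors of $A$.
\item The Galois correspondence of \cite{DGTI}, \cite{DGTIV}, and the study of
definable subgroups in products of Manin kernels with linear groups.
\item The separate treatment of $T=0$ through Proposition 2.5 of \cite{BP}.
\end{itemize}
They are replaced by the rationality statement of the introduction, combined
with a trace.

Several ingredients are not new. The passage to a quotient of $G$ and the use of
Fact \ref{deligne} come from \cite{Fourier} and \cite{BP}. Lemma \ref{locus} is
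the usual torsor argument of Kolchin and Pillay, and taking traces is a familiar
step in Liouville's theory of integration. Lemma \ref{large} is a form of the
``$K$-largeness'' of Manin kernels. Marker and Pillay \cite{DGTIII} obtained it
from strong minimality, and Benoist, Bouscaren and Pillay \cite{BBP} from a
theorem of Wagner \cite{Wagner} on minimal groups of finite Morley rank. We
prove it directly, but the idea is Wagner's, with Zariski dimension in place of
Morley rank.

The Lindemann-Weierstrass statement (\cite{BP}, Corollary 2.8) follows from
Theorem \ref{main} as in \cite[\S 4.1]{BP}. That deduction does use the theorem
of the kernel, to check that exponentials are nondegenerate, and we have nothing
to add to it.

\vspace{2mm}

When $B$ is {\it semiconstant}, meaning that $A$ descends to $\C$, our method
handles degenerate equations too.

\begin{Theorem}[Bertrand-Pillay]\label{sc}
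Assume that $B$ is semiconstant with $\dim T\leq 1$, and let $y\in G(\Kd)$
satisfy $\dl_G(y)=a\in LG(K)$. There is a smallest algebraic $\partial$-subgroup
$H/K$ of $G$ with $y\in H+G(K)+G^\partial$, or equivalently with
$a\in LH+\dl_G(G(K))$. The extension $\Ks(y)/\Ks$ has transcendence degree
$\dim H$ and Galois group $H^\partial(\Kd)$.
\end{Theorem}

Conjectures 2.3 and 2.4 of \cite{BP} predict the same description in any toric
rank. Both are contradicted by the following example.

\begin{Proposition}\label{example}
There are a semiconstant $B$ with $\dim T=2$ and a point $y\in G$ with
$\dl_G(y)\in LG(K)$, such that $y\notin H+G(K)+G^\partial$ for every proper
algebraic subgroup $H/K$ of $G$, and yet $tr.deg(\Ks(y)/\Ks)<\dim G$.
\end{Proposition}

\section{Computation of Galois groups}

We fix $a\in LG(K)$ and a solution $y$. The set of all solutions,
$P=y+G^\partial$, is $K$-definable. In \S\S 3.1 and 3.2, the dimension of $T$ is
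arbitrary unless otherwise stated.

\subsection{Loci and traces}

Let $Z$ be the locus of $y$ over the algebraic closure $\Ksa$ of $\Ks$, namely
the smallest closed subvariety of $G$ defined over $\Ksa$ and containing $y$. It
is irreducible, of dimension $tr.deg(\Ks(y)/\Ks)$.

\begin{Lemma}\label{locus}
We have $Z=y+H$ for a connected $\partial$-subgroup $H$ of $G$. If $Z$ is
defined over $\Ks$, the Galois group of $\Ks(y)/\Ks$ is
$H^\partial=H\cap G^\partial$.
\end{Lemma}

\begin{proof}
Let $H$ be the stabilizer of $Z$. Each $c\in G^\partial$ is $\Ks$-rational, so
the locus of $y+c$ is $Z+c$. If $y+c\in Z$, this gives $Z+c\subseteq Z$, hence
$c\in H$. Thus $Z\cap P=y+H^\partial$. By Remark \ref{closure}(i), the closure
of $Z\cap P$ is defined over $\Ksa$. It contains $y$, so it equals $Z$.
Therefore $Z=y+H$, the group $H$ is connected, and $H^\partial$ is dense in $H$.
By Remark \ref{closure}(iii), $H$ is a $\partial$-subgroup.

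Suppose that $Z$ is defined over $\Ks$. Then every element of the Galois group
sends $y$ into $Z\cap P$. Conversely, for $c\in H^\partial$, the points $y$ and
$y+c$ are generic in $Z$ over $\Ks$ and generate the same field. So
$y\mapsto y+c$ defines an automorphism of $\Ks(y)/\Ks$. It commutes with
$\partial$, because both points solve the same equation $\partial x=f(x)$.
\end{proof}

\begin{Lemma}\label{trace}
Let $\pi:G\to Q$ be a surjective homomorphism of algebraic groups over $K$. If
$\eta=\pi(y)$ is algebraic of degree $d$ over a differential field $F$, then
$d\eta+\pi(c)\in Q(F)$ for some $c\in G^\partial$.
\end{Lemma}

\begin{proof}
Let $\eta_1,\dots,\eta_d$ be the conjugates of $\eta$ over $F$. Derivations
extend uniquely to algebraic extensions, so the isomorphisms
$F(\eta)\to F(\eta_j)$ commute with $\partial$. By quantifier elimination, each
$\eta_j$ lies in the $K$-definable set $\pi(P)=\eta+\pi(G^\partial)$. Their sum
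is $F$-rational.
\end{proof}

\subsection{The field $\Ks$}

\begin{Lemma}\label{large}
The image of $G^\partial$ in $A$ lies in $A(K)$. Equivalently,
$G^\partial\subseteq G(K)+T+W$.
\end{Lemma}

\begin{proof}
Take an isogeny from $A$ to a product of simple abelian varieties $A_i$. It
suffices to show that the image of $G^\partial$ in each $A_i$ is $K$-rational.
Since $G\to\tilde A_i$ sends $G^\partial$ into $\tilde A_i^\partial$, we may
assume that $G=\tilde A$ with $A$ simple and nonzero.

Among the nonempty $K$-definable subsets of $G^\partial$ which are not dense in
$G$ (such as $\{0\}$), choose one, $Y$, whose closure $\overline Y$ has maximal
dimension. The components of $\overline Y$ are defined over $K$. After
intersecting $Y$ with one of top dimension, we may assume that $\overline Y$ is
irreducible.

Let $z\in G^\partial$, and let $X\subseteq G^\partial$ isolate its type over
$K$.

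\vspace{2mm}
\noindent
{\em Claim.} $X+Y$ is not dense in $G$.
\newline
{\em Proof of claim.} Let $b$ be a $K$-rational point of $X+Y$. The
$K$-definable set $b-Y$ meets $X$, so it contains $z$. Thus all $K$-rational
points of $X+Y$ lie in the proper closed set $z+\overline Y$. But if $X+Y$ were
dense, it would contain all torsion points of some nonempty open set, by Remark
\ref{closure}(ii). These are $K$-rational, and dense by Fact \ref{univ}(i). This
proves the claim.

\vspace{2mm}
By the choice of $Y$, we get $\dim\overline{X+Y}=\dim\overline Y$. So
$z+\overline Y$ is a component of $\overline{X+Y}$, and is therefore defined
over $K$. The nonempty variety $\{g:g+\overline Y=z+\overline Y\}$ is then
defined over $K$, and has a point $g\in G(K)$. Now $z-g$ lies in the stabilizer
of $\overline Y$, a proper algebraic subgroup of $G$. By Fact \ref{univ}(i) and
simplicity, the image of this subgroup in $A$ is finite, hence contained in
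$A(K)$. So the image of $z$ lies in $A(K)$.
\end{proof}

\begin{Lemma}\label{rational}
Let $z_1,\dots,z_n\in G^\partial$.

(i) The $z_i$ are algebraic over a differential field $F$ which is finitely
generated and purely transcendental over $K$.

(ii) If $\dim T=1$ and $G$ has a nontrivial character, we can take for $F$ a
Picard-Vessiot extension of $K$ whose group has no nontrivial character.
\end{Lemma}

\begin{proof}
(i) By Lemma \ref{large}, we can write $z_i=g_i+\tau_i+w_i$ with $g_i\in G(K)$,
$\tau_i\in T$ and $w_i\in W$. Then
$$\dl_G(g_i)+\dl_G(\tau_i)+\dl_G(w_i)=0. \eqno(\dagger)$$
Projecting $(\dagger)$ to $L\tilde A$ kills the middle term, and shows by Fact
\ref{univ}(iii) that $b_i:=\nabla w_i$ lies in $L\tilde A(K)$. Therefore
$L:=K(\ker\nabla,w_1,\dots,w_n)$ is the Picard-Vessiot extension of $K$ for the
system
$$\nabla x=c_1b_1+\dots+c_nb_n,\qquad \partial c_1=\dots=\partial c_n=0$$
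in the unknowns $x,c_1,\dots,c_n$. By Fact \ref{pv}, $L$ is purely
transcendental over $K$.

Write $T=\Gm^e$. By $(\dagger)$ again, each coordinate $\theta$ of each $\tau_i$
satisfies $\partial\theta/\theta\in L$. Among these coordinates, choose a
maximal family $\theta_1,\dots,\theta_r$ which is algebraically independent over
$L$. Then $F=L(\theta_1,\dots,\theta_r)$ is a differential field with the
required properties.

(ii) Let $\chi$ be a nontrivial character of $G$. It kills $W$ and cannot factor
through $A$, so $\chi:T\to\Gm$ is an isogeny. By Fact \ref{univ}(ii),
$\chi(z_i)\in\C^*$. Hence $\chi(\tau_i)=\chi(z_i)/\chi(g_i)\in K^*$, so that
$\tau_i\in T(K)$ and $F=L$.

The group of $L/K$ maps onto that of $K(\ker\nabla)/K$, which is semisimple by
Fact \ref{deligne}. An element of the kernel fixes $\ker\nabla$ and moves each
$w_i$ by an element of $\ker\nabla$, so the kernel is unipotent. An extension of
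a semisimple group by a unipotent group has no nontrivial character.
\end{proof}

\subsection{Descent to $K$}

We first note that {\it every proper connected algebraic subgroup $H$ of $G$ is
killed by a surjective homomorphism $\pi:G\to Q$ defined over $K$, where $Q$ is
either a nonzero abelian variety or $\Gm$.} Indeed, by Fact \ref{univ}(i), the
image $B'$ of $H$ in $B$ is a proper semiabelian subvariety. It is the closure
of its torsion points, so it is defined over $K$. The nonzero semiabelian
variety $B/B'$ either has a nonzero abelian quotient, or is a torus and maps
onto $\Gm$.

\subsubsection*{Proof of Theorem \ref{main}}

Let $Z=y+H$ be as in Lemma \ref{locus}. If $H=G$, that lemma gives both
conclusions. So assume $H\neq G$, and choose $\pi:G\to Q$ as above. Put
$\eta=\pi(y)$. As $\pi(Z)=\{\eta\}$, the point $\eta$ is algebraic over $\Ks$,
hence over $K(z_1,\dots,z_n)$ for some $z_i\in G^\partial$. It is then algebraic
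over the field $F$ of Lemma \ref{rational}. By Lemma \ref{trace}, there are
$d\geq1$ and $c\in G^\partial$ with
$$v:=d\eta+\pi(c)\in Q(F).$$
We check that both $\pi(c)$ and $v$ are $K$-rational.

\vspace{2mm}
\noindent
{\em Case (I).} $Q$ is an abelian variety.
\newline
Then $\pi$ factors through $A$, so $\pi(c)\in Q(K)$ by Lemma \ref{large}. Every
rational map from an affine space to an abelian variety is constant, so
$Q(F)=Q(K)$.

\vspace{2mm}
\noindent
{\em Case (II).} $Q=\Gm$.
\newline
Then $T\neq0$, so $\dim T=1$ and we may take $F$ as in Lemma
\ref{rational}(ii). By Fact \ref{univ}(ii), we have $\pi(c)\in\C^*$ and
$\partial v/v=d\cdot L\pi(a)\in K$. The character $\sigma\mapsto\sigma v/v$ of
$Aut_\partial(F/K)$ must be trivial, so $v\in K^*$.

\vspace{2mm}
In both cases $d\eta\in Q(K)$, hence $\eta\in Q(K)$. The set
$$P\cap\pi^{-1}(\eta)=y+(G^\partial\cap\ker\pi)$$
is thus $K$-definable. Let $N$ be the identity component of the closure of
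$G^\partial\cap\ker\pi$. By Remark \ref{closure}, $N$ is a $\partial$-subgroup
defined over $K$, and it is proper since it lies in $\ker\pi$. The coset $y+N$
is a component of the closure of the displayed set, so it is defined over $K$
and has a $K$-rational point. Hence $y\in N+G(K)$, against the hypothesis. \qed

\subsubsection*{Proof of Theorem \ref{sc}}

Again let $Z=y+H$. Each $\sigma\in Aut_\partial(\Kd/K)$ preserves $\Ksa$ and
sends $y$ to some $y+c$ with $c\in G^\partial$. So $\sigma Z=Z+c$ and
$\sigma H=H$. Thus $H$ is defined over $K$.

Put $\Lambda=G(K)+G^\partial\subseteq G(\Ks)$. If $y\in N+\Lambda$ for an
algebraic subgroup $N/K$, then $y+N$ is defined over $\Ks$. It therefore
contains $Z$, and $H\subseteq N$. In view of Lemma \ref{locus}, it only remains
to prove that $y\in H+\Lambda$. (The reformulation in terms of $a$ follows from
the surjectivity of $\dl_H$.)

The group $\Lambda$ is divisible and contains the torsion of $G$, so
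$\Theta:=T\cap\Lambda$ is divisible. Since $\tilde A^\partial=\tilde A(\C)$, we
have $G^\partial\subseteq G(K)+\Theta$, and so $\Ks=K(\Theta)$. Regard $T$ as a
subgroup of $\Gm$. Each $\theta\in\Theta$ then satisfies
$\partial\theta/\theta\in K$.

Let $\pi:G\to Q=G/H$ be the quotient map. The point $\eta=\pi(y)$ is algebraic
over $\Ks$, hence over $F=K(\theta_1,\dots,\theta_r)$ for some algebraically
independent $\theta_i\in\Theta$. This is a Picard-Vessiot extension, whose group
$J=(\C^*)^r$ acts by scaling the $\theta_i$. Let $v=d\eta+\pi(c)\in Q(F)$ be
given by Lemma \ref{trace}. The quotient of $Q$ by $\pi(T)\times\pi(W)$ is an
abelian variety, so as in Case (I) above,
$$v=g+u+w,\qquad g\in Q(K),\quad u\in\pi(T)(F),\quad w\in\pi(W)(F).$$

\noindent
{\em Claim 1.} $w$ is $K$-rational.
\newline
{\em Proof.} The point $v$ lies in the $K$-definable set
$d\eta+\pi(G^\partial)$. So for $\sigma\in J$ we have
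$\sigma v-v\in\pi(G^\partial)\subseteq Q(K)+\pi(T)$. Reducing modulo $\pi(T)$,
we see that $\sigma w-w$ is $K$-rational. Hence $\sigma\mapsto\sigma w-w$ is a
homomorphism from $J$ to a torsion-free group. So $w$ is fixed by the torsion of
$J$, and by density by all of $J$.

\vspace{2mm}
\noindent
{\em Claim 2.} $u\in\pi(\Theta)$.
\newline
{\em Proof.} We may assume $\pi(T)\neq0$, and identify $T\to\pi(T)$ with a map
$x\mapsto x^m$ on $\Gm$, where $m\geq1$. As $\dl_Q(v)=d\cdot L\pi(a)$ is
$K$-rational, Claim 1 gives $\partial u/u\in K$. So $J$ acts on $u$ through a
character, and $u$ is an element of $K^*$ times a Laurent monomial in the
$\theta_i$. Such a product lies in the divisible group $\Theta$, hence has an
$m$-th root in $\Theta$.

\vspace{2mm}
The two claims give $d\eta\in\pi(\Lambda)$. The group $\pi(\Lambda)$ is
divisible and contains $Q(K)$, hence all torsion points of $Q$. So
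$\eta\in\pi(\Lambda)$, that is, $y\in H+\Lambda$. \qed

\subsection{Discussion on the toric part}

In the proof of Theorem \ref{main}, the bound on $\dim T$ and Deligne's theorem
were used in Case (II) only. So {\it if $B$ has no nontrivial character, Theorem
\ref{main} holds in any toric rank}, and its proof needs no Hodge theory. In
general, however, a character of $G$ may send $y$ to one of the elements
$\theta$ met in the proof of Lemma \ref{rational}. We now build such an example
from the surface studied in \cite[\S 5.3]{LW}. We use Buium's result that a
semiabelian variety with a $\partial$-group structure descends to the constants
(\cite{Buium}; see also \cite[\S 3]{LW}).

\subsubsection*{Proof of Proposition \ref{example}}

Let $B_1/K$ be an extension of an elliptic curve $E/\C$ by $\Gm$ which does not
descend to $\C$. Its extension class is not torsion, so $G_1=\tilde B_1$ has no
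nontrivial character. Identify $W\subset\tilde E$ with $\Ga$ over $\C$.

\vspace{2mm}
\noindent
{\em Claim.} There is $\theta\in\Ks_{G_1}\setminus K$ with
$\partial\theta/\theta\in K$.
\newline
{\em Proof of claim.} On $W(\C)$, the map $\dl_{G_1}=\partial-s$ agrees with the
algebraic homomorphism $s_0-s:W\to LG_1$, where $s_0$ is the zero section of
$T_\partial W=TW$. Its projection to $L\tilde E$ vanishes. So it has the form
$c\mapsto c\lambda$, with $\lambda\in L\Gm(K)=K$. If $\lambda$ were $0$, then
$W$ would be a $\partial$-subgroup of $G_1$ and $B_1=G_1/W$ would descend to
$\C$. So $\lambda\neq0$.

For $c\in\C$, choose $\theta_c\neq0$ with $\partial\theta_c/\theta_c=-c\lambda$.
The point $(\theta_c,c)$ of $\Gm\times W$ lies in $G_1^\partial$, so
$\theta_c\in\Ks_{G_1}$. Suppose that $\theta_1$ and $\theta_{\sqrt2}$ both lie
in $K$. Then
$d\theta_{\sqrt2}/\theta_{\sqrt2}=\sqrt2\,d\theta_1/\theta_1$ on some smooth
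complete curve. Comparing residues shows that $\theta_1$ has no zeros or poles,
which forces $\lambda=0$. So one of these two elements proves the claim.

\vspace{2mm}
Next, let $a_1\in LG_1(K)$ lift a nonzero vector of $LE(\C)$, and let
$\dl_{G_1}(y_1)=a_1$. The image $p$ of $y_1$ in $E$ is not $K$-rational.
Otherwise $p$ would pull back a regular differential on $E$ to $dt$, which has
poles on every complete curve covering the $t$-line.

Now take $B=\Gm\times B_1$, $G=\Gm\times G_1$ and $y=(\theta,y_1)$. Since
$\theta\in\Ks$, we have $tr.deg(\Ks(y)/\Ks)\leq3<4=\dim G$. Suppose that
$y\in H+G(K)+G^\partial$ with $H/K$ proper. We may assume $H$ connected, and
choose $\pi:G\to Q$ as at the start of \S 3.3. If $Q$ is an abelian variety,
$\pi$ is the projection to $E$ followed by an isogeny. If $Q=\Gm$, it is a
nonzero power of the first projection. In both cases
$\pi(G^\partial)\subseteq Q(K)$, so $\pi(y)\in Q(K)$. This gives $p\in E(K)$ or
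$\theta\in K$, a contradiction. \qed

\end{document}
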